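\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\bu{\mathbf{u}}
\newcommand\bb{\mathbf{b}}
\newcommand\bv{\mathbf{v}}
\newcommand\be{\mathbf{e}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\bU{\mathbf{U}}
\newcommand\bB{\mathbf{B}}
\newcommand\bV{\mathbf{V}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title[Inhomogeneous axisymmetric flows with small swirl]{A short proof of global existence and decay for 3D inhomogeneous axisymmetric Navier-Stokes flows with small swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

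\begin{abstract}
In this paper, we give a short proof of a theorem of Chen, Fang and Zhang: axisymmetric solutions of the 3D inhomogeneous incompressible Navier-Stokes system are global when $\|\frac{a_0}{r}\|_\infty$ and $\|u_0^\theta\|_3$ are small, and their swirl decays at an improved rate. The scaling invariant smallness conditions and all the rates are unchanged. The main tool is the elementary inequality
$$
\|u^r\be_r+u^3\be_3\|_\infty^2\leq C\|\bu\|_2\,\Big\|\nabla\frac{\omega^\theta}{r}\Big\|_2,
$$
which reduces the $H^1$ estimate to a single energy identity.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study axisymmetric solutions of the Cauchy problem for a viscous incompressible fluid of variable density,
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\rho+\dive(\rho\bu)=0,\qquad (t,x)\in\R^+\times\R^3,\\
\partial_t(\rho\bu)+\dive(\rho\bu\otimes\bu)-\Delta\bu+\nabla\Pi=\mathbf 0,\\
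\dive\bu=0,\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0).
\end{array}
\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$ and the pressure $\Pi$.

For weak solutions of \eqref{NS} we refer to Simon \cite{Simon} and Lions \cite{Lions}. The theory of strong solutions goes back to Ladyzhenskaya and Solonnikov \cite{LS}. In the whole space, smooth data are treated by Danchin \cite{Danchin}, and bounded densities with $H^1$ velocities by Paicu, P. Zhang and Z. Zhang \cite{PZZ}.

When $\rho=1$, axisymmetric flows without swirl are globally regular, by the work of Ladyzhenskaya \cite{La} and of Ukhovskii and Yudovich \cite{UY}. Abidi and P. Zhang \cite{AZ} extended this to \eqref{NS} when $\frac1r(\frac1{\rho_0}-1)$ is small in $L^\infty$, where $r$ is the distance to the axis. Chen, Fang and T. Zhang allowed a swirl that is small in $L^3$, first for $\rho=1$ in \cite{CFZ0} and then for \eqref{NS} in \cite{CFZ}. Our aim is a simpler proof of this last result.

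Put $r=\sqrt{x_1^2+x_2^2}$, $\be_r=\frac1r(x_1,x_2,0)$, $\be_\theta=\frac1r(-x_2,x_1,0)$ and $\be_3=(0,0,1)$. A solution is axisymmetric if
$$
\bu=\bb+\bv,\qquad \bb=u^r\be_r+u^3\be_3,\qquad \bv=u^\theta\be_\theta,
$$
where $\rho,\Pi,u^r,u^\theta,u^3$ depend only on $(t,r,x_3)$. The vorticity $\boldsymbol\omega$ then splits into $\curl\bb=\omega^\theta\be_\theta$ and $\curl\bv=\omega^r\be_r+\omega^3\be_3$. We write
$$
a=\frac1\rho-1,\qquad W=\frac{u^r}{r},\qquad \Phi=\frac{\omega^r}{r},\qquad \Gamma=\frac{\omega^\theta}{r}.
$$
We have $\dive\bb=0$ and $\bv\cdot\nabla\bb=W\bv$, and the equations for the density and the swirl read
\begin{equation}\label{swirl}
\rho_t+\bb\cdot\nabla\rho=0,\qquad \rho(\bv_t+\bb\cdot\nabla\bv+W\bv)=\Delta\bv .
\end{equation}
With $\sigma(t)=\min\{t,1\}$ and $\langle t\rangle=\sqrt{1+t^2}$, the result is as follows.

\begin{thm}[{\cite[Theorem 1.1]{CFZ}}]\label{thm}
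Let $(\rho_0,\bu_0)$ be axisymmetric, with $0<m\leq\rho_0\leq M$, $a_0\in L^2$, $\frac{a_0}{r}\in L^\infty$, $\bu_0\in H^1$, $\dive\bu_0=0$ and $\Gamma_0,\Phi_0\in L^2$. Then \eqref{NS} has a unique solution on a maximal interval $[0,T_*)$, $T_*>0$, such that for every $T<T_*$,
\begin{equation}\label{class}
\begin{gathered}
\rho\in L^\infty((0,T)\times\R^3),\quad \bu\in\mathcal C([0,T];H^1),\quad \nabla\bu\in L^2(0,T;H^1),\\
\sup_{0<t\leq T}\sigma(t)\|(\bu_t,\nabla^2\bu,\nabla\Pi)(t)\|_2^2+\int_0^T\sigma(t)\|\nabla\bu_t\|_2^2\,dt<\infty .
\end{gathered}
\end{equation}

There is a constant $C_*=C_*(m,M)$ such that $T_*=\infty$ whenever
\begin{equation}\label{small}
\begin{gathered}
\|u_0^\theta\|_3+\Big\|\frac{a_0}{r}\Big\|_\infty\|\bu_0\|_2^2\leq\eta_1,\\
\Big\|\frac{a_0}{r}\Big\|_\infty^2\big(\|(u_0^\theta)^2\|_2^2+\|\nabla\bu_0\|_2^2\big)\leq\eta_1\big(\|\Gamma_0\|_2^2+\|\Phi_0\|_2^2\big),
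\end{gathered}
\end{equation}
where
$$
\eta_1=\frac1{2C_*}\exp\big(-C_*\|\bu_0\|_2^3(\|\Gamma_0\|_2+\|\Phi_0\|_2)\big).
$$
If moreover $\bu_0\in L^1$ and $ru_0^\theta\in L^1\cap L^2$, then for $t>0$, with $C$ depending on the data,
\begin{align}
\|\bb\|_2^2+\langle t\rangle\|\nabla\bb\|_2^2+t\langle t\rangle\|(\bb_t,\Delta\bb)\|_2^2&\leq C\langle t\rangle^{-\frac32},\label{decb}\\
\|ru^\theta\|_2^2&\leq C\langle t\rangle^{-\frac32},\label{decr}\\
\|\bv\|_2^2+\langle t\rangle\|\nabla\bv\|_2^2+t\langle t\rangle\|(\bv_t,\Delta\bv)\|_2^2&\leq C\langle t\rangle^{-\frac52}.\label{decv}
\end{align}
\end{thm}

\begin{rem}
The proof below never uses the terms $\|\frac{a_0}{r}\|_\infty\|\bu_0\|_2^2$ and $\|(u_0^\theta)^2\|_2^2$, so both may be deleted from \eqref{small}.
\end{rem}

\begin{rem}
The only results on \eqref{NS} that we quote are the local theory and the small data theory, stated in Proposition \ref{known}. They involve no symmetry. The decay of $\bu$, which \cite{CFZ} takes from \cite{AZ}, is proved here.
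\end{rem}

As in \cite{AZ,CFZ}, it is enough to reach a time of order $\|\bu_0\|_2^4$, because by then the solution has become small. We keep from these papers the transport estimates for $\frac ar$ and $u^\theta$ (Lemma \ref{transport}), the energy estimate for $(\Phi,\Gamma)$ (Lemma \ref{pair}) and the proof of \eqref{decr}. The simplification comes from two observations.
\begin{description}
\item[(1)] The longest part of \cite{CFZ} deduces an $H^1$ bound from $\sup_t\|\Gamma\|_2$. It needs an $L^4$ estimate of the swirl, a term by term analysis of the convection near the axis and away from it, and a separate energy estimate for $(\omega^r,\omega^3)$. We use the \emph{dissipation} of $\Gamma$ instead, through the inequality
\begin{equation}\label{key}
\|\bb\|_\infty^2\leq C\|\bb\|_2\|\nabla\Gamma\|_2 .
\end{equation}
It places $\bb$ in the Serrin class $L^2_tL^\infty_x$. As $\bv$ is small in $L^3$, the usual $H^1$ estimate in Cartesian coordinates applies, and those three steps disappear.
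\item[(2)] At a large time $t$, the parabolically rescaled solution has size $\delta=1/t$, so the small data theorem bounds its derivatives. Estimate \eqref{decv} says that the rescaled swirl has size $\delta^{3/2}$. All nonlinear terms in its energy identities are cubic, hence of size $\delta^3$, and none of them has to be absorbed.
\end{description}

Inequality \eqref{key} behaves like Agmon's inequality in three dimensions near the axis and in two dimensions far from it. The closest results we know are the velocity bounds of Feng and \v Sver\'ak \cite{FS} and of Lim and Jeong \cite{LJ}. The latter also combine the kinetic energy with the planar character of the flow away from the axis. Those bounds involve $\|\Gamma\|_\infty$ and are derived from the axisymmetric Biot-Savart kernel, which we do not need.

\medskip
\noindent\textbf{Notations.} $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, $H^\infty=\bigcap_kH^k$, and $\PP$ is the Leray projector. Integrals without a domain are taken over $\R^3$. We set
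$$
Z=\Phi+i\Gamma,\qquad L=\Delta+\frac2r\partial_r,\qquad \bF=\Delta\bu-\nabla\Pi=\rho(\bu_t+\bu\cdot\nabla\bu).
$$
Outside Section \ref{decay}, constants in the proofs depend at most on $m$ and $M$.

\section{Preliminaries}

We first state the known results that we use. Parts i) and ii) are Theorem 1.2 and Remarks 1.1 and 2.1 of \cite{PZZ}. Part iii) is the existence and continuation theorem for smooth solutions in \cite{Danchin}; it applies because $\nabla\bu\in L^1(0,T;L^\infty)$ in the class \eqref{class}, see \cite[Lemma 3.1]{PZZ}.

\begin{prop}\label{known}
Let $0<m\leq\rho_0\leq M$, $\bu_0\in H^1$ and $\dive\bu_0=0$.
\begin{enumerate}
\item[i)] System \eqref{NS} has a unique maximal solution in the class \eqref{class}, and
\begin{equation}\label{energy}
m\leq\rho\leq M,\qquad \frac d{dt}\|\sqrt\rho\,\bu\|_2^2+2\|\nabla\bu\|_2^2=0 .
\end{equation}
If $T\leq T_*$ is finite and $\|\bu\|_{H^1}\leq\Lambda$ on $[0,T)$, then $T<T_*$, and the norms in \eqref{class} and $\|\bu_t\|_{L^2(0,T;L^2)}$ are bounded in terms of $m,M,\Lambda,T$.
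\item[ii)] There is $\varepsilon_0=\varepsilon_0(m,M)>0$ such that $\|\bu_0\|_2\|\nabla\bu_0\|_2\leq\varepsilon_0$ implies $T_*=\infty$ and $\|\nabla\bu(t)\|_2\leq C\|\nabla\bu_0\|_2$. If also $\|\bu_0\|_{H^1}\leq1$, then
$$
\sup_{t\geq1}\big(\|\bu\|_{H^2}^2+\|\bu_t\|_2^2\big)+\int_1^\infty\|\nabla\bu_t\|_2^2\,dt\leq C\|\bu_0\|_{H^1}^2 .
$$
\item[iii)] If $a_0,\bu_0\in H^\infty$, then $a,\bu,\nabla\Pi$ are smooth on $[0,T_*)$ with values in $H^\infty$.
\end{enumerate}
\end{prop}

By uniqueness, axisymmetric data give axisymmetric solutions. We record two elementary facts about an axisymmetric field $\bu$. First, with $S=\mathrm{diag}(1,-1,1)$, its parts $\bb$ and $\bv$ are $\frac12(\bu(x)\pm S\bu(Sx))$. So the maps $\bu\mapsto\bb$ and $\bu\mapsto\bv$ do not increase Sobolev norms, and they commute with $\partial_t$, $\Delta$ and $e^{t\Delta}$. Second, if $\bu\in H^\infty$, then $\frac{u^r}r,\frac{u^\theta}r\in H^\infty$. This follows from Minkowski's inequality and the formula
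$$
\Big(\frac{u^r}r,\frac{u^\theta}r\Big)(x)=\int_0^1\big(\partial_1u^1+\partial_2u^2,\ \partial_1u^2-\partial_2u^1\big)(sx_1,sx_2,x_3)\,s\,ds .
$$
The same applies to $\boldsymbol\omega$, so that $W,\Phi,\Gamma\in H^\infty$.

The next lemma contains the main new estimate. Its second half, \eqref{W}, is known; see \cite{HLL,CFZ0}, and \cite{Za} for similar integrations by parts.

\begin{lem}\label{kin}
Let $\bu\in H^\infty$ be axisymmetric and divergence free. Then \eqref{key} holds, and
\begin{equation}\label{W}
\|\nabla^2W\|_2\leq\|\nabla\Gamma\|_2,\qquad \|W\|_\infty\leq C(\|\nabla\bu\|_2+\|\nabla\Gamma\|_2).
\end{equation}
\end{lem}

\begin{proof}
Both parts come from the identity
\begin{equation}\label{lap}
\Delta\bb=-\curl(r\Gamma\be_\theta)=r\partial_3\Gamma\,\be_r-(r\partial_r\Gamma+2\Gamma)\be_3 .
\end{equation}

$\bullet$ Proof of \eqref{key}. Let $D$ be the ball with center $x$ and radius $\ell$. We start from the interior estimate
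\begin{equation}\label{interior}
|\bb(x)|\leq C\ell^{-\frac32}\|\bb\|_{L^2(D)}+C\ell^{\frac12}\|\Delta\bb\|_{L^2(D)} .
\end{equation}
(The Newtonian potential of $1_D\Delta\bb$ is bounded by the last term, and it differs from $\bb$ by a function harmonic in $D$, to which the mean value property applies.)

Put $R=r(x)+\ell$. Rotations about the axis produce at least $cR/\ell$ disjoint copies of $D$. Hence $\|g\|_{L^2(D)}\leq C(\ell/R)^{1/2}\|g\|_2$ for every axisymmetric function $g$, in particular for $|\bb|$ and $|\nabla\Gamma|$. Since $r\leq R$ on $D$ and $\ell\leq R$, \eqref{lap} and the inequalities of H\"older and Sobolev give
$$
\|\Delta\bb\|_{L^2(D)}\leq R\|\nabla\Gamma\|_{L^2(D)}+C\ell\|\Gamma\|_6\leq C(\ell R)^{\frac12}\|\nabla\Gamma\|_2 .
$$
Thus \eqref{interior} becomes
$$
|\bb(x)|\leq C\mu^{-1}\|\bb\|_2+C\mu\|\nabla\Gamma\|_2,\qquad \mu=\ell\sqrt{r(x)+\ell}.
$$
As $\ell$ ranges over $(0,\infty)$, so does $\mu$. Taking the infimum proves \eqref{key}.

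$\bullet$ Proof of \eqref{W}. The radial component of $\Delta\bb$ is $(\Delta-r^{-2})(rW)=rLW$, so $LW=\partial_3\Gamma$ by \eqref{lap}. Multiply this by $\Delta W$ and integrate. Since $dx=2\pi r\,dr\,dx_3$ and $\partial_rW|_{r=0}=0$,
$$
\int\frac{\partial_rW}{r}\Delta W\,dx=\Big\|\frac{\partial_rW}{r}\Big\|_2^2+\pi\int_\R(\partial_3W)^2|_{r=0}\,dx_3\geq0 .
$$
Therefore $\|\nabla^2W\|_2=\|\Delta W\|_2\leq\|\partial_3\Gamma\|_2$. The second bound follows from $|W|\leq|\nabla\bu|$ and $H^2\subset L^\infty$.
\end{proof}

\subsection{A priori estimates}

In the next three lemmas, $(\rho,\bu)$ is an axisymmetric solution as in Proposition \ref{known} iii), with $\frac{a_0}r\in L^\infty$.

\begin{lem}\label{transport}
Let $E(t)=\exp\int_0^t\|W\|_\infty\,d\tau$. Then
$$
\Big\|\frac{a(t)}r\Big\|_\infty\leq E(t)\Big\|\frac{a_0}r\Big\|_\infty,\qquad \|\bv(t)\|_3\leq CE(t)\|\bv_0\|_3 .
$$
\end{lem}

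\begin{proof}
Along a particle path, $a$ is constant and $\dot r=Wr$. This gives the first bound. For the second, multiply the swirl equation in \eqref{swirl} by $|\bv|\bv$ to get $\frac d{dt}\int\rho|\bv|^3dx\leq3\|W\|_\infty\int\rho|\bv|^3dx$.
\end{proof}

Below, $c_0=c_0(m,M)>0$ is a sufficiently small constant.

\begin{lem}\label{H1}
At any time when $\|\bv\|_3\leq c_0$,
$$
\frac d{dt}\|\nabla\bu\|_2^2+\frac1M\|\bF\|_2^2\leq2M\|\bb\|_\infty^2\|\nabla\bu\|_2^2 .
$$
\end{lem}

\begin{proof}
Since $\Delta\bu$ and $\nabla\Pi$ are orthogonal in $L^2$, we have $\|\nabla\bu\|_6\leq C\|\Delta\bu\|_2\leq C\|\bF\|_2$. Multiplying $\rho^{-1}\bF-\bu_t=(\bb+\bv)\cdot\nabla\bu$ by $\bF$, we obtain
$$
\frac12\frac d{dt}\|\nabla\bu\|_2^2+\frac1M\|\bF\|_2^2\leq\|\bb\|_\infty\|\nabla\bu\|_2\|\bF\|_2+C\|\bv\|_3\|\bF\|_2^2 .
$$
Take $Cc_0\leq\frac1{4M}$ and use Young's inequality.
\end{proof}

The last estimate is due to Chen, Fang and Zhang \cite{CFZ0,CFZ}. In its proof we regard the inhomogeneity as an external force.

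\begin{lem}\label{pair}
At any time when $\|\bv\|_3\leq c_0$,
$$
\frac d{dt}\|Z\|_2^2+\|\nabla Z\|_2^2\leq2\Big\|\frac ar\Big\|_\infty^2\|\bF\|_2^2 .
$$
\end{lem}

\begin{proof}
We have $\bu_t+\bu\cdot\nabla\bu-\Delta\bu+\nabla\Pi=\mathbf f$, where $\mathbf f=a\bF$ vanishes on the axis by Lemma \ref{transport}. Take the curl and divide its $\be_r$ and $\be_\theta$ components by $r$:
\begin{align*}
(\partial_t+\bb\cdot\nabla-L)\Phi&=\curl\bv\cdot\nabla W-\frac1r\partial_3f^\theta,\\
(\partial_t+\bb\cdot\nabla-L)\Gamma&=-\frac{2u^\theta}r\Phi+\frac1r(\partial_3f^r-\partial_rf^3).
\end{align*}
Multiply by $\Phi$ and $\Gamma$ and integrate by parts. For $g=\Phi,\Gamma$ we have $\int\frac2rg\,\partial_rg\,dx=-2\pi\int_\R g^2|_{r=0}\,dx_3\leq0$, so
\begin{align*}
\frac12\frac d{dt}\|Z\|_2^2+\|\nabla Z\|_2^2
&\leq\int\Big(\bv\cdot(\nabla\Phi\times\nabla W)-2u^\theta\frac{\Phi\Gamma}r\Big)dx\\
&\quad+\int\frac1r\big(f^\theta\partial_3\Phi-f^r\partial_3\Gamma+f^3\partial_r\Gamma\big)dx .
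\end{align*}
By \eqref{W}, $\|\nabla W\|_6\leq C\|\nabla\Gamma\|_2$. By Hardy's inequality in $L^{3/2}(\R^2)$,
$$
\Big\|\frac{\Phi\Gamma}r\Big\|_{\frac32}\leq3\|\nabla(\Phi\Gamma)\|_{\frac32}\leq C\|Z\|_6\|\nabla Z\|_2\leq C\|\nabla Z\|_2^2 .
$$
So the first integral is at most $C\|\bv\|_3\|\nabla Z\|_2^2\leq\frac14\|\nabla Z\|_2^2$. The second is at most $\|\mathbf f/r\|_2^2+\frac14\|\nabla Z\|_2^2$.
\end{proof}

\section{Proof of the well-posedness part of Theorem \ref{thm}}\label{global}

Local existence and uniqueness are given by Proposition \ref{known} i). Assume \eqref{small} and $\bu_0\neq0$, the case $\bu_0=0$ being trivial. Both \eqref{NS} and \eqref{small} are invariant under the scaling $(\rho,\bu)\mapsto(\rho,\lambda\bu)(\lambda^2t,\lambda x)$, so we may suppose that $\|\bu_0\|_2=1$.

For $0<\epsilon\leq1$, let $J^\epsilon\geq0$ be a radial mollifier supported in $|x|\leq\epsilon$, and set
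$$
a_0^\epsilon=J^\epsilon*(a_01_{\{r>2\epsilon\}}),\qquad \rho_0^\epsilon=\frac1{1+a_0^\epsilon},\qquad \bu_0^\epsilon=e^{\epsilon\Delta}\bu_0 .
$$
Then $(a_0^\epsilon,\bu_0^\epsilon)$ is axisymmetric, belongs to $H^\infty$, and tends to $(a_0,\bu_0)$ in $L^2\times H^1$. The regularization does not increase $\|\nabla\bu_0\|_2$ or any $L^p$ norm of $a_0$, $\bu_0$, $\bv_0$. The weighted norms are handled by the following lemma, which is checked in the Appendix.

\begin{lem}\label{approx}
We have $m\leq\rho_0^\epsilon\leq M$, $\|\frac{a_0^\epsilon}r\|_\infty\leq2\|\frac{a_0}r\|_\infty$, $\|Z_0^\epsilon\|_2\leq2\|Z_0\|_2$, and $\|r\bv_0^\epsilon\|_p\leq\|r\bv_0\|_p+C\|\bv_0\|_p$ for $p=1,2$.
\end{lem}

For smooth data, the estimates of Section 2 close as follows.

\begin{lem}\label{boot}
There is $C_1=C_1(m,M)>0$ with the following property. Let $(\rho,\bu)$ be as in Section 2.1, and suppose that for some $K\geq1$,
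\begin{equation}\label{hyp}
\|\bu_0\|_2\leq1,\quad \|Z_0\|_2\leq K,\quad \|\bv_0\|_3+\Big\|\frac{a_0}r\Big\|_\infty\|\nabla\bu_0\|_2\leq e^{-C_1K}.
\end{equation}
Then $T_*=\infty$ and $\|\nabla\bu(t)\|_2\leq e^{CK}\|\nabla\bu_0\|_2$ for all $t$.
\end{lem}

\begin{proof}
By \eqref{energy}, $\|\bu\|_2^2\leq M/m$ and $\int_0^{T_*}\|\nabla\bu\|_2^2\,dt\leq M$. Put
$$
N=\frac{M^2}{m\varepsilon_0^2},\qquad I(t)=\int_0^t\|\nabla Z\|_2^2\,d\tau .
$$
Suppose that $t\leq N$, $t<T_*$ and $I(t)\leq3K^2$. By Lemma \ref{kin} and the Cauchy-Schwarz inequality,
$$
\int_0^t\big(\|\bb\|_\infty^2+\|W\|_\infty\big)d\tau\leq C\int_0^t\big(\|\nabla\bu\|_2+\|\nabla\Gamma\|_2\big)d\tau\leq CK .
$$
Here and below $C$ does not depend on $C_1$. If $C_1$ is large, Lemma \ref{transport} shows that on $[0,t]$,
$$
\|\bv\|_3\leq e^{(C-C_1)K}\leq c_0,\qquad \Big\|\frac ar\Big\|_\infty\leq e^{CK}\Big\|\frac{a_0}r\Big\|_\infty .
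$$
Lemma \ref{H1} and Gronwall's inequality then give
\begin{equation}\label{H1bound}
\|\nabla\bu(t)\|_2^2+\int_0^t\|\bF\|_2^2\,d\tau\leq e^{CK}\|\nabla\bu_0\|_2^2 ,
\end{equation}
and Lemma \ref{pair} gives, again for large $C_1$,
$$
I(t)\leq K^2+e^{CK}\Big\|\frac{a_0}r\Big\|_\infty^2\|\nabla\bu_0\|_2^2\leq K^2+e^{(C-2C_1)K}\leq2K^2 .
$$
Since $I$ is continuous and $I(0)=0$, these bounds hold on all of $[0,N]\cap[0,T_*)$. By \eqref{H1bound} and Proposition \ref{known} i), $T_*>N$.

Finally, choose $s\in[0,N]$ with $\|\nabla\bu(s)\|_2^2\leq M/N$. Then $\|\bu(s)\|_2\|\nabla\bu(s)\|_2\leq\varepsilon_0$, and Proposition \ref{known} ii) applies from time $s$.
\end{proof}

Now take $C_*=e^{2(C_1+1)}$, $g=\|\Gamma_0\|_2+\|\Phi_0\|_2$ and $K=1+2g$. Since $C_*\geq4(C_1+1)$, we have $\eta_1\leq e^{-2(C_1+1)K}$. By Lemma \ref{approx} and \eqref{small}, $\|Z_0^\epsilon\|_2\leq K$ and
$$
\|\bv_0^\epsilon\|_3+\Big\|\frac{a_0^\epsilon}r\Big\|_\infty\|\nabla\bu_0^\epsilon\|_2\leq\eta_1+2g\sqrt{\eta_1}\leq K\sqrt{\eta_1}\leq e^{-C_1K}.
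$$
So the regularized data satisfy \eqref{hyp}. The corresponding solutions $(\rho^\epsilon,\bu^\epsilon)$ are global, and $\bu^\epsilon$ is bounded in $L^\infty(\R^+;H^1)$ uniformly in $\epsilon$.

By Proposition \ref{known} i), the norms in \eqref{class} and $\|\bu^\epsilon_t\|_{L^2(0,T;L^2)}$ are uniformly bounded for each $T$. By the Aubin-Lions lemma, along a subsequence $\bu^\epsilon$ converges in $\mathcal C([0,T];L^2_{loc})$ for every $T$, while $\rho^\epsilon$ converges weakly-$*$ in $L^\infty$. This suffices to pass to the limit in the weak form of \eqref{NS}. The limit inherits the bounds, and its velocity lies in $L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset\mathcal C([0,T];H^1)$. It is therefore a global solution in the class \eqref{class} with data $(\rho_0,\bu_0)$. By uniqueness, $T_*=\infty$.
\hfill$\Box$

\section{Proof of the decay estimates part of Theorem \ref{thm}}\label{decay}

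We work with the smooth solutions $(\rho^\epsilon,\bu^\epsilon)$ of Section \ref{global} and drop the index $\epsilon$. Constants may now depend on the original data, but not on $\epsilon$ or $t$.

\medskip
$\bullet$ Decay of $\|\bu\|_2$.

We use the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wi}; see \cite{AZ,CZ} for earlier versions with variable density. Let $y=\|\sqrt\rho\,\bu\|_2^2$ and $\mathbf q=(\rho-1)\bu$. Since $\|\rho-1\|_2$ is conserved, $\|\mathbf q\|_1\leq C$. The projected momentum $\mathbf p=\PP(\rho\bu)=\bu+\PP\mathbf q$ solves
$$
\mathbf p_t-\Delta\mathbf p=-\Delta\PP\mathbf q-\PP\dive(\rho\bu\otimes\bu).
$$
As $\rho_0\bu_0\in L^1$ and $\int_0^t|\xi|^2e^{-(t-\tau)|\xi|^2}d\tau\leq1$, Duhamel's formula yields
$$
|\hat\bu(t,\xi)|\leq|\hat{\mathbf p}(t,\xi)|+C\leq C+C|\xi|\int_0^ty\,d\tau .
$$
With $k^2=\frac M{1+t}$, \eqref{energy} and Plancherel's theorem give $y'+\frac2{1+t}y\leq Ck^2\int_{|\xi|\leq k}|\hat\bu|^2d\xi$. Hence
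$$
\big((1+t)^2y\big)'\leq C(1+t)^{-\frac12}+C(1+t)^{-\frac32}\Big(\int_0^ty\,d\tau\Big)^2 .
$$
Inserting $y\leq C$ on the right, we get $y\leq C(1+t)^{-1/2}$. Inserting this in turn, we get
\begin{equation}\label{L2}
\|\bu(t)\|_2^2\leq C\langle t\rangle^{-\frac32}.
\end{equation}

$\bullet$ Decay of $\|ru^\theta\|_2$.

This step is Nash's argument \cite{Nash}, as in \cite{CFZ}. By \eqref{swirl}, $\langle r\rangle\bv$ solves a linear uniformly parabolic equation whose coefficients have bounded derivatives of all orders on finite time intervals. Its regularized initial value lies in $W^{j,1}$ for every $j$, so the same holds at later times. This justifies the integrations below.

The function $\Theta=ru^\theta$ vanishes on the axis and satisfies $\rho(\Theta_t+\bb\cdot\nabla\Theta)=\Delta\Theta-\frac2r\partial_r\Theta$. For smooth convex $\beta$ with $\beta(0)=0$, it follows that
$$
\frac d{dt}\int\rho\beta(\Theta)\,dx+\int\beta''(\Theta)|\nabla\Theta|^2dx=-\int\frac2r\partial_r\beta(\Theta)\,dx=0 .
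$$
Taking $\beta(s)=\sqrt{s^2+\kappa^2}-\kappa$ and $\kappa\to0^+$, we find $\|\Theta\|_1\leq C$, by Lemma \ref{approx}. Taking $\beta(s)=s^2$ and using Nash's inequality $\|\Theta\|_2^{5/3}\leq C\|\Theta\|_1^{2/3}\|\nabla\Theta\|_2$, we see that $z=\|\sqrt\rho\,\Theta\|_2^2$ obeys $z'\leq-cz^{5/3}$. Since $z(0)\leq C$, this proves \eqref{decr}.

\medskip
$\bullet$ Decay of the derivatives of $\bu$.

On a bounded time interval, \eqref{decb} and \eqref{decv} follow from the uniform bounds \eqref{class}. So fix a large $t$ and put $\delta=1/t$. By \eqref{energy} and \eqref{L2}, there is $s\in[\frac t4,\frac t2]$ with $\|\nabla\bu(s)\|_2^2\leq Ct^{-5/2}$. Let $\lambda^2=\frac{t-s}2$, which is comparable to $t$, and define
$$
(\varrho,\bU,\bB,\bV)(\tau,x)=(\rho,\lambda\bu,\lambda\bb,\lambda\bv)(s+\lambda^2\tau,\lambda x).
$$
Then $(\varrho,\bU)$ solves \eqref{NS}, and
$$
\|\bU(0)\|_{H^1}^2=\lambda^{-1}\|\bu(s)\|_2^2+\lambda\|\nabla\bu(s)\|_2^2\leq C\delta^2 .
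$$
As $t$ is large, Proposition \ref{known} ii) gives
\begin{equation}\label{U}
\sup_{1\leq\tau\leq2}\big(\|\bU\|_{H^2}^2+\|\bU_\tau\|_2^2\big)+\int_1^2\|\nabla\bU_\tau\|_2^2\,d\tau\leq C\delta^2 .
\end{equation}
The time $\tau=2$ corresponds to $t$, and a change of variables shows that
\begin{multline}\label{back}
\|\bu(t)\|_2^2+t\|\nabla\bu(t)\|_2^2+t^2\|(\bu_t,\Delta\bu)(t)\|_2^2\\
\leq Ct^{\frac12}\big(\|\bU(2)\|_{H^2}^2+\|\bU_\tau(2)\|_2^2\big).
\end{multline}
This proves \eqref{decb} for $\bu$, and hence for $\bb$.

\medskip
$\bullet$ Decay of the swirl and of its derivatives.

Inequality \eqref{back} also holds for the pair $(\bv,\bV)$. Thus \eqref{decv} reduces to
\begin{equation}\label{goal}
\|\bV(2)\|_{H^2}^2+\|\bV_\tau(2)\|_2^2\leq C\delta^3 .
\end{equation}
Let $1\leq\tau\leq2$. By \eqref{swirl},
\begin{equation}\label{V}
\varrho(\bV_\tau+\bG)=\Delta\bV,\qquad \bG=\bB\cdot\nabla\bV+\bV\cdot\nabla\bB .
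\end{equation}
The Sobolev norms of $\bB,\bV$ and of their time derivatives are bounded by those of $\bU$ and $\bU_\tau$. So \eqref{U} and the Sobolev embeddings give
$$
\|\bU\|_\infty\leq C\delta,\qquad \|\bG\|_{H^1}\leq C\delta^2,\qquad \|\bG_\tau\|_2\leq C\delta\|\bU_\tau\|_{H^1}.
$$
Set $Y_0=\|\sqrt\varrho\,\bV\|_2^2$, $Y_1=\|\nabla\bV\|_2^2$ and $Y_2=\|\sqrt\varrho\,\bV_\tau\|_2^2$. Multiply \eqref{V} by $\bV$ and by $\bV_\tau$, and multiply its time derivative by $\bV_\tau$. Using $\varrho_\tau=-\dive(\varrho\bU)$, we obtain
\begin{align*}
Y_0'+2Y_1&=2\int\varrho\,\bV\cdot(\bU\cdot\nabla\bV-\bG)\,dx,\\
Y_1'+2Y_2&=-2\int\varrho\,\bG\cdot\bV_\tau\,dx,\\
Y_2'+2\|\nabla\bV_\tau\|_2^2&=-\int\varrho\Big(\bU\cdot\nabla\big(|\bV_\tau|^2+2\bG\cdot\bV_\tau\big)+2\bG_\tau\cdot\bV_\tau\Big)dx .
\end{align*}
Each right-hand side is at most $Q=C\delta(\delta^2+\|\bU_\tau\|_{H^1}^2)$, and $\int_1^2Q\,d\tau\leq C\delta^3$ by \eqref{U}.

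By \eqref{decr}, $\|r\bV\|_2^2=\lambda^{-3}\|\Theta(s+\lambda^2\tau)\|_2^2\leq C\delta^3$. Since $|\bV|/r\leq|\nabla\bV|$,
$$
Y_0\leq M\|r\bV\|_2\|\bV/r\|_2\leq C\delta^{\frac32}Y_1^{\frac12}.
$$
Consequently, with $h=\tau-1\in[0,1]$,
$$
\frac d{d\tau}\Big(h^2Y_0+\frac{h^3}3Y_1+\frac{h^4}6Y_2\Big)\leq2hY_0-h^2Y_1+2Q\leq C\delta^3+2Q .
$$
Integration over $[1,2]$ gives $(Y_0+Y_1+Y_2)(2)\leq C\delta^3$. By \eqref{V}, $\|\Delta\bV\|_2^2\leq C(Y_2+\delta^4)$, and \eqref{goal} follows.

\medskip
It remains to let $\epsilon\to0$. The estimates \eqref{decb}--\eqref{decv} pass to the limit by weak lower semicontinuity, at first for almost every $t$. They extend to every $t>0$ by weak continuity in time. (For $\bu_t$, this continuity follows from $\PP(\rho\bu_t)=\Delta\bu-\PP(\rho\bu\cdot\nabla\bu)$, as $m\leq\rho\leq M$ and $\rho$ is continuous in time with values in $L^2_{loc}$.) The proof of Theorem \ref{thm} is complete.
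\hfill$\Box$

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{approx}.}
The function $a_0$ takes values in $[\frac1M-1,\frac1m-1]$, and this interval contains $0$ because $a_0\in L^2$. So it also contains the values of $a_0^\epsilon$, that is, $m\leq\rho_0^\epsilon\leq M$. Moreover $a_0^\epsilon=0$ for $r\leq\epsilon$, and $|a_0^\epsilon|\leq(r+\epsilon)\|\frac{a_0}r\|_\infty$ everywhere. This gives the bound on $\frac{a_0^\epsilon}r$.

The Cartesian components of the vorticity satisfy $\omega^1+i\omega^2=(x_1+ix_2)Z$. From $e^{\epsilon\Delta}(x_jg)=(x_j+2\epsilon\partial_j)e^{\epsilon\Delta}g$ we deduce
$$
Z_0^\epsilon=\Big(1+\frac{2\epsilon}r\partial_r\Big)e^{\epsilon\Delta}Z_0 .
$$
For an axisymmetric function $g$ we have $\frac1r\partial_rg=\be_\theta\cdot(\nabla^2g)\be_\theta$, and so $\|\frac1r\partial_rg\|_2\leq\|\Delta g\|_2$. The norm of $\epsilon\Delta e^{\epsilon\Delta}$ on $L^2$ is $1/e$. Hence $\|Z_0^\epsilon\|_2\leq(1+\frac2e)\|Z_0\|_2\leq2\|Z_0\|_2$.

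The last bound follows from $\bv_0^\epsilon=e^{\epsilon\Delta}\bv_0$, the inequality $r(x)\leq r(y)+|x-y|$ and Young's convolution inequality.
\hfill$\Box$

\end{document}
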